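\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Graphs and directed graphs without rainbow trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How dense must each of $c$ graphs, or directed graphs, on one vertex set be to force a rainbow copy of a given tree? The answer was known only for stars and for some paths with at most four edges. We prove that for every undirected tree with $k$ edges and maximum degree $\Delta$ the threshold is exactly $(k-1)^2/c^2$ whenever $k-1$ divides $c$ and $k\le c\le\gamma k^2/\Delta$, where $\gamma>0$ is an absolute constant. This range is optimal up to the value of $\gamma$. We find the order of magnitude of the threshold for all undirected and antidirected trees and all $c$. For undirected and antidirected paths of every length we determine it asymptotically whenever $c/k\to\infty$, and find a phase transition at $c=k^2/2$.
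\end{abstract}

\section{Introduction}

The Tur\'an problem asks how many edges force a given subgraph. For paths the answer is given by the theorem of Erd\H{o}s and Gallai~\cite{EG}, which is tight for disjoint unions of cliques. This paper concerns the corresponding question for rainbow paths and trees.

Let $G_1,\ldots,G_c$ be graphs, or directed graphs, on a set $V$ of $n$ vertices. We refer to the indices as \emph{colors}. A copy of $F$ is \emph{rainbow} if its edges can be taken from pairwise different $G_i$. The \emph{density} of $G_i$ is $e(G_i)/n^2$ in the directed case and $2e(G_i)/n^2$ in the undirected case. The \emph{rainbow Tur\'an density} $\pi_c(F)$ is the upper limit, as $n\to\infty$, of the largest density that all the $G_i$ can reach without creating a rainbow $F$. Aharoni et al.~\cite{ADGMS} determined $\pi_3(K_3)$. The version with the total number of edges goes back to~\cite{KSSV}, and directed triangles are treated in~\cite{BGP}.

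Few values are known for trees. Im, Kim, Lee and Seo~\cite{IKLS} proved that a tree $T$ with $k$ edges satisfies $\pi_c(T)\le (k-1)/c$ for $c\ge k$, and that $\pi_k(T)\le(k-1)^2/k^2$, with equality for the star. Babi\'nski and Grzesik~\cite{BG} solved the problem for the path with three edges. Antoniuk, Grzesik, Prorok and Ruci\'nski~\cite{AGPR} recently solved it for the path with four edges and $c\in\{5,6,9\}$. Gerbner, Grzesik, Palmer and Prorok~\cite{GGPP} settled all orientations of stars.

Here we consider trees of arbitrary size. An oriented tree is \emph{antidirected} if each of its vertices is a source or a sink. Throughout, $T$ is an undirected or antidirected tree with $k\ge2$ edges and maximum degree $\Delta$, and $c\ge k$. The other oriented trees have positive Tur\'an density, and for $c/k\to\infty$ they are handled by a short argument at the end of Section~\ref{sec:general}. In asymptotic statements $T$ may vary with $c$. Taking disjoint cliques of equal size, each with at most $k-1$ colors of its own, gives the known bound (see~\cite{AGPR})
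\begin{equation}\label{eq:cliques}
\pi_c(T)\ge\left\lceil\frac{c}{k-1}\right\rceil^{-2}.
\end{equation}

In Section~\ref{sec:general} we find the order of magnitude of $\pi_c(T)$ for all $T$ and $c$, and its asymptotic value for antidirected trees on both sides of the threshold $c=k^2/\Delta$ (Theorem~\ref{thm:general}). In Section~\ref{sec:exact} we prove that \eqref{eq:cliques} is an equality for every undirected tree when $k-1$ divides $c$ and $c\le\gamma k^2/\Delta$ (Theorem~\ref{thm:exact}). In Section~\ref{sec:few} we show that for trees of small maximum degree the rounding in \eqref{eq:cliques} is asymptotically correct when $c/k$ tends to a non-integer (Theorem~\ref{thm:few}). Finally, in Section~\ref{sec:paths} we determine $\pi_c$ asymptotically for paths whenever $c/k\to\infty$, including the range in which cliques stop being optimal (Theorem~\ref{thm:paths}).

\section{General rainbow tree}\label{sec:general}

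If $T$ is antidirected, let $d=\Delta-1$. If $T$ is undirected, let $d+1$ be the smaller of the maximum degrees in its two vertex classes.

\begin{theorem}\label{thm:general}
For every $T$ and $c\ge k$ we have $\pi_c(T)=\Theta(k^2/c^2+d/c)$, with absolute implied constants. Moreover, as $c/k\to\infty$,
\[
\pi_c(T)=\begin{cases}
(1+o(1))\,k^2/c^2 & \text{if } cd/k^2\to0,\\[2pt]
(1+o(1))\,d/c & \text{if } cd/k^2\to\infty \text{ and $T$ is antidirected.}
\end{cases}
\]
\end{theorem}

We first set up the language used in all the proofs. Let $C(uv)$ be the set of colors present on the pair $uv$. A \emph{rainbow image} of $T$ is a map $h\colon V(T)\to V$, not necessarily injective, together with a choice of distinct colors from the sets $C(h(a)h(b))$, one for each $ab\in E(T)$. As in~\cite{BG,GGPP,IKLS}, we may forbid all rainbow images. For trees this has a direct proof.

\begin{lemma}\label{lem:removal}
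Fix $c$ and an undirected or oriented tree $T$. In a collection with no rainbow $T$, all rainbow images of $T$ can be destroyed by deleting $O(n)$ edges.
\end{lemma}

\begin{proof}
Root $T$ and fix an injection $\varphi\colon E(T)\to[c]$. Define sets $W_a\subseteq V$ for $a\in V(T)$, starting from the leaves. A vertex $v$ belongs to $W_a$ if, for each child $b$ of $a$, it is joined to $W_b$ by more than $k$ edges with the color $\varphi(ab)$ and the direction of $ab$. The set of the root is empty, since otherwise $T$ embeds greedily. For each $v$ and $ab$ for which there are at most $k$ such edges, delete them. By induction, a surviving image colored by $\varphi$ maps each $a$ into $W_a$, so there is none. Do this for every $\varphi$.
\end{proof}

After applying the lemma, delete further edges so that every color occupies the same number $e$ of ordered pairs, and give each vertex the weight $e^{-1/2}$. We call the result a \emph{system}. We write $\mu(X)$ for the weight of a set $X$, use integrals for weighted sums, and let $d_i(v)$ be the weight of the neighborhood of $v$ in color $i$. An ordered pair $uv$ has \emph{mass} $\mu(u)\mu(v)$, and so does each \emph{edge} $(uv,i)$, where $i\in C(uv)$. Thus every color has mass $1$ and density $N^{-2}$, where $N=\mu(V)\ge1$. There are systems with $N$ arbitrarily close to $\pi_c(T)^{-1/2}$.

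Except in Section~\ref{sec:exact}, we view a system as a bipartite graph between two copies $V^+$ and $V^-$ of $V$, the pair $uv$ joining $u\in V^+$ to $v\in V^-$. The ends of a pair may then be written in either order. Sources of an antidirected tree must be mapped to $V^+$ and sinks to $V^-$. On each side,
\begin{equation}\label{eq:markov}
\mu\{v: d_i(v)>a\}\le 1/a\qquad\text{for every color $i$ and every $a>0$.}
\end{equation}

To \emph{fold} a tree at $v$ means the following. Map one of its vertex classes to $v$. Then, for each vertex $b$ of the other class in turn, find a pair $uv$ with at least $\deg b$ unused colors, map $b$ to $u$, and give its edges such colors. Folding $T$ must get stuck. If we choose the class suitably and let $R_v$ be the set of colors used until then, we obtain
\begin{equation}\label{eq:R}
|R_v|\le k-1\qquad\text{and}\qquad |C(uv)\setminus R_v|\le d\quad\text{for all }u.
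\end{equation}
Given sets $R_v$, call an edge $(uv,i)$ \emph{inner} if $i\in R_u\cap R_v$, and \emph{outer} otherwise.

\begin{lemma}\label{lem:inner}
If $|R_v|\le k-1$ for all $v$, then the inner edges between $X\subseteq V^+$ and $Y\subseteq V^-$ have mass at most $(k-1)\sqrt{\mu(X)\mu(Y)}$.
\end{lemma}

\begin{proof}
Let $x_i$ and $y_i$ be the weights of the vertices $v$ with $i\in R_v$ in $X$ and in $Y$. Color $i$ contributes at most $\min\{1,x_iy_i\}\le\sqrt{x_iy_i}$. Since $\sum x_i\le(k-1)\mu(X)$ and $\sum y_i\le(k-1)\mu(Y)$, the Cauchy--Schwarz inequality gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
One lower bound is \eqref{eq:cliques}. For the other we use the construction for out-stars from~\cite{GGPP}. Give each vertex $d$ colors, using all colors equally often, and put them on all its outgoing edges. This collection or its reverse shows that $\pi_c(T)\ge d/c$ for antidirected $T$. For undirected $T$, do the same on one side of a balanced complete bipartite graph. Both classes of $T$ contain a vertex of degree greater than $d$, so $\pi_c(T)\ge d/(2c)$.

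For the upper bounds, take a system and sets as in \eqref{eq:R}. A pair carries at most $2d$ outer edges, so Lemma~\ref{lem:inner} gives $c\le(k-1)N+2dN^2$. Hence
\[
\sqrt{\pi_c(T)}\le \frac kc+\sqrt{\frac{2d}{c}},
\]
which proves everything except the last case.

For that case fix $K>2$. Discard each edge $(uv,i)$ that has an end $u$ with $i\in R_u$ such that $d_i(u)\le K$ or $d_i(v)>1$. The edges with $d_i(u)\le K$ have mass at most $2KkN$, and by \eqref{eq:markov} the others have mass at most $2c/K$. Let $g(uv)\ge0$ be the amount by which the number of remaining colors on $uv$ exceeds $d$. At least $g(uv)$ of these colors lie in $R_u$, and so satisfy $d_i(v)\le1$. The same holds with $u$ and $v$ exchanged.

Suppose that $\iint g>2kN$. Deleting vertices one at a time, we reach a nonempty set $W$ with $\int_W g(uv)\,du>k$ for all $v\in W$. Then each $v\in W$ is joined to $W$ in more than $k$ colors, and a rainbow image of $T$ can be built greedily. This is impossible, so
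\[
c\le dN^2+2(K+1)kN+2c/K.
\]
It follows that $(1-2/K)\,c\,\pi_c(T)\le d+2(K+1)k\sqrt{\pi_c(T)}$. When $cd/k^2\to\infty$ we know that $\pi_c(T)=O(d/c)$, so the last term is $o(d)$. As $K$ is arbitrary, the proof is complete.
\end{proof}

Suppose instead that $T$ is an oriented tree whose longest directed path has $\ell\ge2$ edges. It has a homomorphism to every directed cycle and to the transitive tournament on $\ell+1$ vertices. So, after Lemma~\ref{lem:removal}, the pairs with at least $k$ colors form an acyclic orientation of a $K_{\ell+1}$-free graph. Tur\'an's theorem and the transitive orientation of the complete $\ell$-partite graph give $0\le \pi_c(T)-\frac{\ell-1}{2\ell}\le \frac{k-1}{c}$.

\section{Exact bound for a rainbow undirected tree}\label{sec:exact}

For undirected trees the error term can be removed entirely.

\begin{theorem}\label{thm:exact}
There is an absolute constant $\gamma>0$ such that every undirected tree $T$ with $k$ edges and maximum degree $\Delta$ satisfies
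\[
\pi_c(T)\le\left(\frac{k-1}{c}\right)^2\qquad\text{for all}\quad k\le c\le\frac{\gamma k^2}{\Delta}.
\]
Equality holds whenever $k-1$ divides $c$.
\end{theorem}

The proof uses the standard fact that a tree has many leaves or many bare paths (see, for example,~\cite{Kri}). In the second case we choose the sets $R_v$ so that all outer edges meet a set of atypical vertices. We then show that these vertices lose more than the outer edges gain.

\begin{proof}
The equality case follows from \eqref{eq:cliques}. Let $\beta=10^{-4}$, let $\gamma$ be sufficiently small, and suppose that some system has $c>(k-1)N$. Then $\Delta\le\Delta N\le2\gamma k$, and in particular $k$ is large. We work on $V$ itself, with masses counting ordered pairs.

For any sets $R_v$, let $S_i=\{v:i\in R_v\}$ and $s_i=\mu(S_i)$. Let $L_i$ be the mass of the outer edges of color $i$, and $L=\sum_i L_i$. Then
\begin{equation}\label{eq:si}
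1-L_i\le\min\{1,s_i^2\}\le s_i,\qquad\text{and so}\qquad c\le\int|R_v|\,dv+L.
\end{equation}

\smallskip\noindent\emph{Step 1: trees with many leaves.}
Suppose that one class of $T$ contains at least $2\Delta N$ leaves. If $v$ is incident to at most $k-1$ colors, let $R_v$ consist of all of them. Otherwise remove these leaves and fold the rest of $T$, mapping the other class to $v$. This gets stuck, as otherwise the leaves could be added greedily. The set $R_v$ of used colors then has size at most $k-1-2\Delta N$, and each pair at $v$ has fewer than $\Delta$ other colors. In both cases
\[
|R_v|+2\int|C(uv)\setminus R_v|\,du\le k-1 .
\]
Integrating over $v$ and using \eqref{eq:si} gives $c\le(k-1)N$, a contradiction.

Hence $T$ has $\ell<8\gamma k$ leaves. It has at most $2\ell$ vertices of degree other than $2$, and deleting them leaves at most $2\ell$ paths. So $T$ contains at least $k/5$ disjoint paths, each made of four vertices of degree $2$. We call them \emph{bare paths}.

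\smallskip\noindent\emph{Step 2: atypical vertices.}
Let $K_i$ be the largest set, possibly empty, in which the color-$i$ neighborhood of every vertex has weight at least $1-\beta$. Since color $i$ has mass $1$, we have $\mu(K_i)\le1+2\beta$. Put $J_v=\{i:v\in K_i\}$. By averaging, among any $\beta k\ge2\Delta N$ colors of $J_v$ there are $\Delta$ on a single pair at $v$. Therefore
\begin{equation}\label{eq:fold}
\text{folding at $v$ can continue within any set of at least $\beta k$ unused colors of $J_v$.}
\end{equation}
In particular $|J_v|\le(1+\beta)k$. Define
\[
Z_0=\{v:|J_v|<(1-\beta)k\},\qquad
Z=Z_0\cup\Big\{v:\sum_{i\in J_v}\mu(K_i\cap Z_0)>\beta k\Big\}.
\]
The integral of the last sum over $v$ is $\sum_i\mu(K_i)\mu(K_i\cap Z_0)\le2k\mu(Z_0)$, so $\mu(Z)\le3\mu(Z_0)/\beta$.

In the next three steps we fix $v\notin Z$ and construct a set $R_v$ such that
\begin{equation}\label{eq:goal}
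|R_v|\le k-1,\qquad |C(uv)\setminus R_v|\le1\ \text{ for all }u,\qquad C(uv)\subseteq R_v\ \text{ for }u\notin Z_0.
\end{equation}
Call $u\notin Z_0$ \emph{near} if $|J_u\setminus J_v|\le4\beta k$, and \emph{far} otherwise. Let $Y$ be the set of near vertices. It contains $v$.

\smallskip\noindent\emph{Step 3: fewer than $\Delta/2$ colors join $v$ to far vertices.}
Suppose not. Take a vertex $z$ of $T$ at which every branch has at most $(k+1)/2$ edges. Taking the largest branches first, we can select at most $\lceil\Delta/2\rceil$ of them with between $k/4$ and $(k+1)/2$ edges in total. Map $z$ to $v$, and map the first edges of the selected branches to edges of distinct colors from $v$ to far vertices.

Fold the rest of each selected branch at its far vertex $u$. Use colors of $J_u\setminus J_v$ as long as fewer than $3\beta k$ edges of $T$ are colored, and any colors of $J_u$ afterwards. Both are possible by \eqref{eq:fold}. At least $3\beta k-\Delta\ge2\beta k$ edges now have colors outside $J_v$. Hence at least $\beta k$ colors of $J_v$ stay unused to the end, and the remaining branches can be folded at $v$. This gives a rainbow image of $T$, a contradiction.

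\smallskip\noindent\emph{Step 4: connecting near vertices.}
For $i\in J_v$, the vertices of $K_i$ not joined to $v$ in color $i$ have weight at most $3\beta$. Together with Step~3 and $v\notin Z$, this gives
\[
\sum_{i\in J_v}\mu(K_i\setminus Y)\le3\beta|J_v|+\Delta+\beta k\le5\beta k.
\]
Every $u\in Y$ has $|J_u\cap J_v|\ge(1-5\beta)k$. Thus $(1-5\beta)k\mu(Y)\le\sum_{i\in J_v}\mu(K_i)$, and so $\mu(Y)\le1+9\beta$. Moreover, for $u\in Y$,
\[
\int_Y|C(ux)\cap J_v|\,dx\ge\sum_{i\in J_u\cap J_v}\big(1-\beta-\mu(K_i\setminus Y)\big)\ge(1-11\beta)k.
\]
It follows that $\mu(Y)>1/2$ and $\int_Y|J_v\setminus C(ux)|\,dx\le22\beta k$. Call a pair \emph{heavy} if it misses at most $100\beta k$ colors of $J_v$. For $u\in Y$, the vertices $x\in Y$ with $ux$ not heavy have weight at most $0.22$. So any two near vertices are joined by heavy pairs to a common near vertex.

\smallskip\noindent\emph{Step 5: the set $R_v$.}
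Fix $x\in Y$ with $vx$ heavy, and put $F=C(vx)$. Then $(1-101\beta)k\le|F|\le k-1$, and every heavy pair has at least $(1-201\beta)k$ colors of $F$. Take a maximal family of disjoint two-element sets of colors outside $F$, each contained in some $C(uv)$. Add to the family, as singletons, all the other colors outside $F$ that join $v$ to $V\setminus Z_0$. Let $R_v$ be the union of $F$ and all members of the family. The last two conditions in \eqref{eq:goal} hold by construction.

Suppose that $|R_v|\ge k$. Choose members of the family of total size $t\in\{k-|F|,k-|F|+1\}$, so that $t\le102\beta k<k/5$. Since $T$ has at least $\Delta$ leaves, we can name its classes $A$ and $B$ so that $B$ contains at least $\Delta/2$ leaves. Map $A$ to $v$ and $B$ to $x$. Give each chosen member its own bare path $aba'b'$, where $a,a'\in A$, and change the map as follows.
\begin{itemize}
\item For two colors on a pair $uv$, move $b$ to $u$ and give these colors to $ab$ and $ba'$.
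\item For a single color on a pair $uv$ with $u$ near, move $b$ to $u$ and give this color to $ab$. Move $a'$ to a vertex joined by heavy pairs to both $u$ and $x$.
\item For any other single color, which lies on a pair $uv$ with $u$ far, move a new leaf from $B$ to $u$ and give this color to its edge. By Step~3 there are enough leaves.
\end{itemize}
There remain $k-t\le|F|$ uncolored edges. At most $2t$ of them meet a moved vertex $a'$. These lie on heavy pairs, so they can be given distinct colors of $F$ greedily. All the others lie on $vx$ and take the remaining colors of $F$. This is a rainbow image of $T$, and the contradiction proves \eqref{eq:goal}.

\smallskip\noindent\emph{Step 6: counting.}
Use the sets \eqref{eq:goal} for $v\notin Z$ and the sets \eqref{eq:R} for $v\in Z$. Every outer edge meets $Z$, and a pair carries at most $2\Delta$ of them, so
\begin{equation}\label{eq:L}
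L\le4\Delta N\mu(Z)\le24\gamma k\mu(Z_0)/\beta.
\end{equation}
Put $\eps_i=s_i-1+2L_i$. By \eqref{eq:si} we have $\eps_i\ge L_i$ and $|s_i-1|\le\eps_i$. We claim that
\[
\mu(S_i\setminus K_i)\le M\eps_i,\qquad\text{where } M=33/\beta^2.
\]
If $\eps_i\ge\beta^2/32$, this follows from $s_i\le1+\eps_i$. Otherwise the pairs in $S_i\times S_i$ without color $i$ have mass $s_i^2-1+L_i\le4\eps_i$. A vertex of $S_i$ whose color-$i$ neighborhood in $S_i$ has weight below $1-\beta/2$ misses weight at least $\beta/4$ there. So such vertices have total weight at most $16\eps_i/\beta\le\beta/2$. The rest of $S_i$ is then contained in $K_i$, and the claim follows.

Let $\Sigma=\int(k-1-|R_v|)\,dv\ge0$. Then $\Sigma+\sum_i\eps_i=(k-1)N-c+2L<2L$. Therefore
\[
(\beta k-1)\mu(Z_0)\le\int\big(k-1-|R_v\cap J_v|\big)\,dv=\Sigma+\sum_i\mu(S_i\setminus K_i)<2ML.
\]
For small $\gamma$ this contradicts \eqref{eq:L}, whether or not $Z_0$ is empty.
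\end{proof}

The range of $c$ in Theorem~\ref{thm:exact} is optimal up to the value of $\gamma$. Indeed, if both classes of $T$ contain a vertex of degree $\Delta$, then $\pi_c(T)\ge(\Delta-1)/(2c)$, which exceeds $(k-1)^2/c^2$ for $c>2(k-1)^2/(\Delta-1)$.

\section{Rainbow tree with few colors}\label{sec:few}

When $c/k$ is bounded, the rounding in \eqref{eq:cliques} affects the main term. The next theorem shows that it gives the right answer for trees of small maximum degree.

\begin{theorem}\label{thm:few}
For every integer $m\ge1$ and every $\eps>0$ there is $\eta>0$ with the following property. If $T$ is undirected or antidirected, $\Delta\le k^\eta$ and $(m+\eps)k\le c\le(m+1)(k-1)$, then
\[
\frac1{(m+1)^2}\le\pi_c(T)\le\frac1{(m+1)^2}+\eps.
\]
\end{theorem}

We reduce the theorem to disjoint unions of cliques, in which a color may use several cliques. That case is the following lemma.

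\begin{lemma}\label{lem:bins}
Let $m\ge0$ be an integer and let $x_1\ge x_2\ge\dots\ge0$ be a sequence with finitely many nonzero terms. Consider finitely many sets $J$ of indices, each with $\sum_{j\in J}x_j^2\ge1$. Suppose they have positive weights with sum greater than $m$, and the sets containing any one index have total weight at most $1$. Then $\sum_jx_j\ge m+1$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. If $x_1\ge1$, delete the index $1$ and the sets containing it. So assume $x_1<1$. Put $Q_p=\sum_{j>p}x_j^2$ and $b=x_{m+1}$. Some set avoids $[m]$, so $Q_m\ge1$, and in particular $x_{m+2}>0$. Summing over all sets gives $Q_0>m$, and hence $\sum_{j\le m}(1-x_j)\le Q_m/(1+b)$.

Suppose that $b\le2/3$. It suffices to show that $\sum_{j>m}x_j\ge1+Q_m/(1+b)$. If $Q_m\ge b(1+b)$, this follows from $\sum_{j>m}x_j\ge Q_m/b$. Otherwise $1+Q_m/(1+b)<5/3$. But $\sum_{j>m}x_j\ge5/3$, since by convexity numbers in $[0,\frac23]$ with a smaller sum have sum of squares below $\frac49+\frac49+\frac19=1$.

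Now let $b>2/3$, and put
\[
s=\sum_{j<m}(1-x_j),\qquad w=2-x_m-x_{m+1},\qquad z=x_{m+2},\qquad r=\sum_{j>m+2}x_j,\qquad q=Q_{m+2}.
\]
We need to prove $z+r\ge s+w$. Note that $w<2/3$, $q\le zr$ and $z^2+q\ge1-b^2\ge\frac56w$.

The numbers $t_j=\min\{1-x_j^2,\frac12\}$ are nondecreasing. Let $m<p\le2m$ and $h=2m-p$. Let $a_j\le1$ be the weight of the sets meeting $[p]$ exactly in $j$, and $a_0$ the weight of the sets avoiding $[p]$. Counting incidences with $[p]$ gives $2a_0+\sum_{j=1}^pa_j>h$. Consequently
\[
Q_p\ge 2a_0\cdot\tfrac12+\sum_{j=1}^pa_jt_j\ge t_1+\dots+t_h.
\]
Also $a_0>0$ or $a_j>0$ for some $j>h$, so $Q_p\ge t_{h+1}$. Taking $p=m+1$ and $p=m+2$, we see that $z^2+q$ and $2q$ are both at least $\sum_{j<m}t_j$ (for $m=1$ this is trivial). For $j<m$ we have $t_j\ge\frac32(1-x_j)$ and $t_j\ge2x_j(1-x_j)\ge2z(1-x_j)$. Therefore
\[
s\le\tfrac23(z^2+q),\qquad s\le\tfrac43zr,\qquad s\le r.
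\]

If $z\ge w$, we are done. If $z\le\frac12$, then $z+r\ge2(z^2+q)\ge(\frac23+\frac65)(z^2+q)\ge s+w$. In the remaining case $\frac12<z<w<\frac23$, and we put $g=w-z<\frac16$. Then
\[
r^2\ge q\ge\tfrac56g+z(\tfrac56-z)\ge\tfrac56g+\tfrac19\ge(\tfrac13+g)^2.
\]
Since $z<\frac23-g$, we conclude that
\[
r-s\ge r(1-\tfrac43z)\ge(\tfrac13+g)(\tfrac19+\tfrac43g)=g+\tfrac43(g-\tfrac16)^2\ge w-z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
The lower bound is \eqref{eq:cliques}. If the upper bound fails, there is a system with $N^2<(1-\xi)(m+1)^2$, where $\xi>0$ depends only on $m$ and $\eps$. Put $\sigma=\eps/(3m)$. Choose $\rho>0$ small in terms of $m$ and $\eps$, put $r=\lceil4(m+1)^2/\rho^2\rceil$, and then choose $\eta$ small. Since $\Delta\ge2$, this makes $k$ large.

Let $U$ be the graph of pairs with at least $\rho k$ colors. As long as what remains of $U$ has a vertex $v$ whose neighborhood has weight at least $\rho$, do the following. Among the layers at distance $2,\ldots,r+1$ from $v$ in the remaining graph, choose one of weight at most $2N/r$. Call the union of the earlier layers a \emph{cluster} with center $v$, and remove it together with the chosen layer. There are at most $2N/\rho$ clusters, so the chosen layers have total weight at most $\rho$. Thus the pairs of $U$ not lying inside a cluster have mass at most $2\rho N$.

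Next treat each cluster separately. As long as one of its pairs has at least $\rho k$ colors not yet assigned in this cluster, \emph{select} the pair and \emph{assign} these colors to it. At most $(m+1)/\rho$ pairs are selected in each cluster.

We claim that fewer than $(1+\sigma)k$ colors are assigned in each cluster. Suppose this fails for the cluster with center $v$, and let $A$ be a class of $T$ that may be mapped to $v$. Some set of at most $2\sqrt k$ vertices splits $T$ into components of order at most $\sqrt k$. Replacing its vertices outside $A$ by their neighbors gives such a set $Z\subseteq A$ with $|Z|\le2\Delta\sqrt k$. Distribute the components of $T-Z$ among the selected pairs, so that a pair with $a$ assigned colors receives at most $a-k^{2/3}$ edges. As $k$ is large, this can be done greedily.

For each selected pair fix a walk $v=v_0,v_1,\ldots$ in $U$ such that $v_jv_{j+1}$ is this pair for all $j\ge r$. Map $Z$ to $v$, and map a vertex at distance $j$ from $Z$ to the vertex $v_j$ of the walk of its component. This is a homomorphism, because $Z\subseteq A$. At most $2|Z|\Delta^r\le k^{2/3}\le\rho k$ edges have an end at distance less than $r$ from $Z$, and we color them greedily. All other edges lie on selected pairs, which still have enough unused assigned colors. This rainbow image proves the claim.

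Every pair has fewer than $k$ colors. So all edges, apart from a set of mass $O_m(\rho k)$, lie inside a cluster in which their color is assigned. As $\rho$ is small, at least $(m+\eps/2)k$ colors have mass at least $1-\xi$ in the clusters where they are assigned. For each of these colors take the set of those clusters, with weight $1/((1+\sigma)k)$. For the $j$-th cluster, with sides $X_j^+$ and $X_j^-$, put $x_j=\big(\mu(X_j^+)\mu(X_j^-)/(1-\xi)\big)^{1/2}$. Lemma~\ref{lem:bins} gives $m+1\le\sum_jx_j\le N/\sqrt{1-\xi}$, a contradiction.
\end{proof}

Some gap between $mk$ and $c$ is needed. For instance, the lower bound $153-108\sqrt2\approx0.265$, found in~\cite{AGPR} for four colors and the path with four edges, holds for every $T$ when $c=k\ge4$. To see this, split $V$ into $S,Y_1,Y_2,Y_3$ in proportions $\sqrt8:1:1:1$. Let one color form a clique on $Y_1\cup Y_2\cup Y_3$. Divide the other colors into three nonempty groups, and let each color of the $j$-th group form cliques on $S$ and on $Y_j$. A rainbow tree containing the first color meets at most two sets $Y_j$, so it misses a color.

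\section{Rainbow paths}\label{sec:paths}

For paths we can also describe the range $c=\Theta(k^2)$, where Theorem~\ref{thm:general} gives only the order of magnitude.

\begin{theorem}\label{thm:paths}
Let $P$ be a path with $k\ge3$ edges. Put $\alpha=1-1/\lceil k/2\rceil$ if $P$ is undirected, and $\alpha=1$ if $P$ is antidirected. As $c/k\to\infty$, with $k$ fixed or growing,
\[
\pi_c(P)=\begin{cases}
(1+o(1))\,\dfrac{k^2}{c^2} & \text{if } c\le k^2/2,\\[10pt]
(1+o(1))\,\dfrac{\alpha}{c-k^2/4} & \text{if } c\ge k^2/2.
\end{cases}
\]
\end{theorem}

\begin{proof}
Theorem~\ref{thm:general} covers the case $c=o(k^2)$, as well as antidirected paths of bounded length. Passing to subsequences, we may therefore assume that $k^2=O(c)$, and that either $k\to\infty$, or $k$ is fixed and $P$ is undirected. Put
\[
f(N)=\max_{0\le y\le N}\,(ky+N^2-y^2)=\begin{cases}kN&\text{if }N\le k/2,\\ N^2+k^2/4&\text{if }N\ge k/2.\end{cases}
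\]
The ratio $f(N)/N$ is nondecreasing. So it suffices to show that the largest possible number of colors of density $N^{-2}$ is $(1+o(1))f(N)$ in the first case and $(\alpha+o(1))N^2$ in the second.

The construction combines cliques with an iterated form of a construction from~\cite{BG}. Take integers $1\le y\le N$ and $1\le t\le(k-1)/2$. Split a vertex set of weight $N$ into layers $V_1,\ldots,V_t$ of weight $a=(N-y)/t$ and a top layer of weight $y$. The top layer consists of $y$ disjoint cliques of weight $1$, each with $k-1-2t$ colors of its own. If the layers above $V_j$ have weight $z_j$, split $V_j$ into $\lfloor2az_j\rfloor$ equal groups, and join each group to all higher layers in a new color. Every color has mass at least $1$, and the number of colors is at least
\[
(k-1-2t)y+N^2-y^2-(N-y)^2/t-t.
\]
In a rainbow path a downward step can be followed only by another downward step. Hence the path goes up at most $t$ times, moves within one clique, and goes down at most $t$ times. It has at most $k-1$ edges. For $k\to\infty$ take $t=\lfloor\sqrt k\rfloor$ and $y=\lfloor\min\{N,k/2\}\rfloor$, with all edges in both directions if $P$ is antidirected. For fixed $k$ take $t=\lceil k/2\rceil-1$ and $y=\lfloor N/(t+1)\rfloor$. This gives the lower bounds.

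For the upper bounds take a system with $N=(1+o(1))\pi_c(P)^{-1/2}$. By Theorem~\ref{thm:general} we have $c=\Theta(N^2)$ and $k=O(N)$. The bipartite graph contains no rainbow walk with $k+1$ edges, and no closed rainbow walk with at least $k$ edges. This time let $R_v$ be the set of colors of a longest closed rainbow walk through $v$. Then $|R_v|\le k-1$, and every closed rainbow walk of positive length through $v$ uses a color of $R_v$. In particular $|C(uv)\setminus R_v|\le1$ for all $u$. Say that $u$ \emph{owns} the pair $uv$ if $C(uv)\ne\emptyset$ and $d_i(u)>\sqrt N$ for all $i\in C(uv)$.

\smallskip\noindent\emph{Step 1: the pairs with a color but no owner have mass $O(N^{3/2})$.}
Let $M=2+k/N$, and suppose that their mass exceeds $2MN^{3/2}$. Then they contain a nonempty subgraph $H$ in which every neighborhood has weight greater than $M\sqrt N$. For a set $I$ of colors, let $\lambda_I(v)$ be the sum of $d_i(v)$ over those $i\in I$ for which $d_i(v)\le\sqrt N$.

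Consider a rainbow walk with color set $I$, where $|I|\le k$, ending at a vertex $u$ of $H$ with $\lambda_I(u)\le2\sqrt N$. For each neighbor $v$ of $u$ in $H$ choose $i_v\in C(uv)$ with $d_{i_v}(u)\le\sqrt N$. The neighbors with $i_v\in I$ have weight at most $2\sqrt N$, and those with $\lambda_I(v)>\sqrt N$ have weight at most $k/\sqrt N$. Extend the walk to some other neighbor $v$, using the color $i_v$. Then $\lambda_{I\cup\{i_v\}}(v)\le2\sqrt N$. Starting from a single vertex, we thus reach $k+1$ edges, a contradiction.

\smallskip\noindent\emph{Step 2: the outer edges.}
Call an edge $(uv,i)$ \emph{exceptional} if $u$ owns $uv$ and $i\in R_v$. The exceptional edges with $d_i(v)\le N^{-1/4}$ have mass at most $2kN^{3/4}$, and by \eqref{eq:markov} the others have mass at most $2cN^{-1/4}$. Both bounds are $O(N^{7/4})$.

Let $X(v)$ be the set of vertices $u$ such that $u$ owns $uv$ and $C(uv)\not\subseteq R_v$. Let $E$ be the set of pairs $uv$ with $u\in X(v)$. A pair without an owner carries at most two outer edges. An owned pair carries at most one edge that is not exceptional, and if it does, then it lies in $E$. Hence
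\begin{equation}\label{eq:split}
c\le(\text{mass of inner edges})+(\text{mass of }E)+O(N^{7/4}).
\end{equation}
Inner edges on owned pairs are exceptional. So, by Step~1, the pairs carrying an inner edge have mass $O(N^{7/4})$.

\smallskip\noindent\emph{Step 3: for each $v$, the inner edges meeting $X(v)$ have mass $O(N^{7/4})$.}
The colors of $R_v$ have total mass less than $k$, so we ignore them. By Step~2 we may also ignore the pairs with at most three remaining inner edges. For a vertex $x$, let $U_x$ be the set of $u\in X(v)$ such that $ux$ has at least four of them. Each $u\in U_x$ is joined to $v$ in one color outside $R_v$. If this color were different for some $u,u'\in U_x$, then $vuxu'v$ would be a closed rainbow walk avoiding $R_v$. So it is the same for all of $U_x$, and \eqref{eq:markov} gives $\mu(U_x)\le N^{-1/2}$. The edges in question therefore have mass at most $N\cdot N^{-1/2}\cdot k=O(N^{3/2})$.

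\smallskip\noindent\emph{Step 4: counting.}
Call a vertex \emph{rich} if its weighted degree in inner edges, summed over all colors, is at least $N^{7/8}$. By Step~3, the rich vertices in each $X(v)$ have weight $O(N^{7/8})$. So the pairs of $E$ with two rich ends have mass $O(N^{15/8})$. The inner edges with an end that is not rich also have mass $O(N^{15/8})$. Let $y$ be the geometric mean of the weights of the rich vertices on the two sides. From \eqref{eq:split} and Lemma~\ref{lem:inner} we get
\[
c\le ky+N^2-y^2+O(N^{15/8})\le(1+o(1))f(N),
\]
which settles the case $k\to\infty$.

It remains to consider an undirected path of fixed length. Here ownership is a relation on $V$ itself, and we define levels as in the proof of the Gallai--Roy theorem. Put $r=\lceil k/2\rceil$ and $W_0=V$. Let $W_{j+1}$ be the set of vertices $v$ such that the vertices $u\in W_j$ owning $uv$ have weight greater than $2r/\sqrt N$. By induction $W_{j+1}\subseteq W_j$. By \eqref{eq:markov}, from any vertex of $W_{j+1}$ we can step to $W_j$ while avoiding any $2r$ given colors. Thus a vertex of $W_r$ would be the middle of a rainbow walk with $2r\ge k$ edges, and so $W_r=\emptyset$.

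The $r$ sets $W_j\setminus W_{j+1}$ partition $V$, and the owned pairs inside them have mass $O(\sqrt N)$. Hence $E$ has mass at most $(1-1/r)N^2+O(\sqrt N)$. The inner edges have mass at most $kN$, so \eqref{eq:split} gives $c\le(\alpha+o(1))N^2$.
\end{proof}

\end{document}
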